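\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\He}{\mathbb{H}^1}
\newcommand{\RT}{\mathcal{RT}}

\begin{document}

\title[Sharp growth conditions for nonexistence of QC maps]{Sharp volume growth conditions for the nonexistence of quasiconformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal volume growth conditions in the nonexistence theorem of F\"assler, Koskela and Le Donne for quasiconformal maps between metric measure spaces. We also show that a geodesic space of uniformly subcritical growth can be quasiconformally equivalent to a Loewner space only if it is quasi-isometric to a tree. Finally, we prove that every quasiregular map from the sub-Riemannian Heisenberg group to the roto-translation group is constant.
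\end{abstract}

\maketitle

\section{Introduction}

Quasiconformality is an infinitesimal condition, but between spaces of locally $Q$-bounded geometry it has global consequences, because it forces the $Q$-modulus of curve families to be quasi-preserved \cite{HK,HKST}. One may therefore ask which features of the large scale geometry prevent two such spaces $(X,d_X,\mu_X)$ and $(Y,d_Y,\mu_Y)$ from being quasiconformally equivalent. The classical obstruction is the capacity at infinity. It says nothing when the volume of balls grows at most like $r^Q$ in both spaces.

For this situation F\"assler, Koskela and Le Donne \cite[Theorem 1.1]{FKL} found another obstruction. They proved that there is no quasiconformal map from $X$ onto $Y$ if $X$ contains a continuous quasi-geodesic and grows at most like $r^N$ with $N<Q$, while $Y$ is proper and its Loewner function $\phi_Y$ blows up at zero. In particular, the sub-Riemannian roto-translation group $\RT$ is not quasiconformally equivalent to the Heisenberg group $\He$. Their proof produces two unbounded connected sets in $X$ that are joined by a curve family of finite modulus. This property, now called strict parabolicity, was developed by F\"assler, Le Donne, Nicolussi Golo, Ottazzi and Pansu \cite{FLNOP}, again under a bound $r^N$ with $N<Q$, and by Pansu and Tripaldi \cite{PT}. The latter authors also obtain obstructions from differential forms for certain manifolds that grow exactly like $r^Q$.

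Our main result closes the gap between $r^N$ and $r^Q$. It turns out that there are two thresholds, and which one applies depends on whether $\phi_Y(1)$ is positive.

\begin{thm}\label{t:main}
Let $Q>1$, and let $X$ and $Y$ be metric measure spaces of locally $Q$-bounded geometry. Suppose that $Y$ is proper, that $\sigma:\R\to X$ is a continuous quasi-geodesic, and that one of the following holds:
\begin{itemize}
\item[(a)] $\phi_Y(t)>0$ for some $t>0$, and
\[
\int_1^\infty \frac{\mu_X(B(\sigma(0),r))}{r^{Q}}\,\frac{dr}{r}<\infty;
\]
\item[(b)] $\phi_Y(1)>0$, and
\[
\liminf_{r\to\infty}\ \inf_{t\in\R}\frac{\mu_X(B(\sigma(t),r))}{r^Q}=0.
\]
\end{itemize}
Then there is no quasiconformal map from $X$ onto $Y$.
\end{thm}

Case (a) contains \cite[Theorem 1.1]{FKL} and is obtained by refining its proof. Case (b) covers all proper Loewner targets, and it requires only one sequence of large balls of small volume. It needs a different argument, since it applies to spaces in which any two unbounded paths are joined by a family of infinite modulus.

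Both cases are optimal. The growth condition in (b) cannot be relaxed, as $X=Y=\R^n$ shows. For every integer $Q\geq3$ and every regular growth rate below $r^Q$ for which the integral in (a) diverges, we construct quasiconformally equivalent spaces such that $X$ has at most that growth and contains a geodesic line, while $Y$ is proper and $\phi_Y(t)\geq c\log(1/t)$ for all $t<1$. Thus (a) is sharp even for the targets allowed in \cite{FKL}, and the number $1$ in (b) cannot be lowered.

It was observed in \cite{FKL} that a half-strip, which has no quasi-geodesic, is conformal to a proper Loewner space, and that a strip is conformal to a non-proper one. The next theorem assumes neither a quasi-geodesic nor properness, and shows that all examples of this kind are tree-like. We call $X$ \emph{thin} if
\begin{equation}\label{eq:thin}
\liminf_{r\to\infty}\ \sup_{x\in X}\frac{\mu_X(B(x,r))}{r^Q}=0.
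\end{equation}

\begin{thm}\label{t:tree}
Let $X$ and $Y$ be quasiconformally equivalent spaces of locally $Q$-bounded geometry, $Q>1$. If $X$ is geodesic and thin and $\phi_Y(1)>0$, then $X$ is quasi-isometric to a simplicial tree.
\end{thm}

Our method also applies when both spaces are thin. By \cite[Theorem I]{FLNOP}, quasiconformal maps between proper geodesic spaces of uniformly locally bounded geometry are quasi-isometries, provided that both spaces grow at most like $r^N$ with $N<Q$ and that any two points lie near a common quasi-straight sequence. We replace the first condition by \eqref{eq:thin}, and the second by the requirement that balls of a given radius cut off only pockets of bounded depth (Definition \ref{d:pockets}).

\begin{thm}\label{t:qi}
Let $Q>1$, and suppose that each of the spaces $X$ and $Y$
\begin{itemize}
\item is proper, geodesic and of locally $Q$-bounded geometry,
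\item is uniformly locally Loewner,
\item is thin and has shallow pockets.
\end{itemize}
Then every quasiconformal map from $X$ onto $Y$ is a quasi-isometry.
\end{thm}

For the two groups that motivated \cite{FKL}, we first get a quantitative statement about embeddings. Distortion is measured by the $4$-modulus, as in \eqref{eq:K} below.

\begin{cor}\label{c:RT}
There are $c,R_0>0$ such that, for $R\geq R_0$, every open embedding of a ball of radius $R$ in $\RT$ into $\He$ has distortion at least $cR$.
\end{cor}

By a separate argument we then dispense with injectivity.

\begin{thm}\label{t:qr}
Every quasiregular map from $\He$ to $\RT$ is constant.
\end{thm}

By lifting, the same holds for maps into the sub-Riemannian $3$-torus covered by $\RT$. This case is not detected by the theorem of F\"assler, Lukyanenko and Tyson \cite{FLT}, which excludes targets whose fundamental group has growth rate larger than $4$. We do not address the question, left open in \cite{FLNOP}, of Lie groups that grow exactly like $r^Q$.

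Section \ref{s:prelim} fixes the terminology. Theorems \ref{t:main}, \ref{t:tree} and \ref{t:qi} are proved in Section \ref{s:proof}, along with a version of Theorem \ref{t:main} for rays that diverge sublinearly. Section \ref{s:ex} contains the examples, and Section \ref{s:app} the proofs of Corollary \ref{c:RT} and Theorem \ref{t:qr}.

\section{Preliminaries}\label{s:prelim}

Throughout, $Q>1$, measures are Borel regular, and $B(x,r)$ and $\bar B(x,r)$ are the open and closed balls. We write $N_r(E)=\{x:\dist(x,E)<r\}$. A space is \emph{proper} if its closed balls are compact.

\begin{defn}
A homeomorphism $f:X\to Y$ is \emph{quasiconformal} if
\[
\sup_{x\in X}\ \limsup_{r\to0}\frac{\sup\{d_Y(f(x),f(x')):d_X(x,x')\leq r\}}{\inf\{d_Y(f(x),f(x')):d_X(x,x')\geq r\}}<\infty.
\]
\end{defn}

\begin{defn}
The \emph{modulus} $M_Q(\Gamma)$ of a curve family $\Gamma$ is the infimum of $\int\rho^Q\,d\mu$ over the \emph{admissible} densities, that is, the Borel functions $\rho\geq0$ with $\int_\gamma\rho\,ds\geq1$ for each locally rectifiable $\gamma\in\Gamma$. We write $M_Q(E,F)$ for the modulus of the family of all paths from $E$ to $F$.
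\end{defn}

\begin{defn}
A separable, pathwise connected, locally compact metric measure space has \emph{locally $Q$-bounded geometry} if there are a constant $C$ and a positive decreasing function $\phi$ with the following property. Every point has a relatively compact neighbourhood in which each ball $B_R$ of radius $R$ satisfies $\mu(B_R)\leq CR^Q$, and $M_Q(E,F)\geq\phi(t)$ for all continua $E,F\subset B_R$ with
\begin{equation}\label{eq:rel}
0<\dist(E,F)\leq t\min\{\diam E,\diam F\}.
\end{equation}
\end{defn}

This hypothesis will be used only through the next result.

\begin{thm}[{\cite[Theorem 9.8]{HKST}}]\label{t:HKST}
For every quasiconformal map $f:X\to Y$ between spaces of locally $Q$-bounded geometry there is $K\geq1$ such that
$K^{-1}M_Q(\Gamma)\leq M_Q(f(\Gamma))\leq KM_Q(\Gamma)$ for every curve family $\Gamma$ in $X$.
\end{thm}

By an \emph{open embedding} of an open set $\Omega\subset X$ we mean a homeomorphism $f$ of $\Omega$ onto an open subset of $Y$. It has \emph{distortion at most $K$} if
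\begin{equation}\label{eq:K}
M_Q(f(\Gamma))\leq KM_Q(\Gamma)\quad\text{for every curve family $\Gamma$ in $\Omega$.}
\end{equation}

\begin{defn}
The \emph{Loewner function} $\phi_Y(t)$ is the infimum of $M_Q(E,F)$ over all continua $E,F\subset Y$ satisfying \eqref{eq:rel}. A pathwise connected space is \emph{Loewner} if this function is everywhere positive. For $s\in(0,\infty]$, let $\lambda_Y(s)$ be the infimum of $M_Q(E,F)$ over all continua with
\[
0<\dist(E,F)\leq\min\{\diam E,\diam F,s\}.
\]
Thus $\lambda_Y(\infty)=\phi_Y(1)$. We say that $Y$ is \emph{uniformly locally Loewner} if $\lambda_Y(s)>0$ for some $s>0$.
\end{defn}

For proper geodesic spaces, the last property follows from the uniform local Ahlfors regularity and Poincar\'e inequality assumed in \cite{FLNOP}, by the arguments of \cite[Section 5]{HK}.

\begin{defn}
A map $h:X\to Y$ is an \emph{$(L,b)$-quasi-isometric embedding}, where $L\geq1$ and $b>0$, if
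\[
L^{-1}d_X(x,x')-b\leq d_Y(h(x),h(x'))\leq Ld_X(x,x')+b\quad\text{for all }x,x'\in X.
\]
It is a \emph{quasi-isometry} if moreover $N_r(h(X))=Y$ for some $r$, and a \emph{quasi-geodesic} if $X=\R$.
\end{defn}

\begin{thm}[{\cite[Theorem 4.6]{Man}}]\label{t:manning}
A geodesic space is quasi-isometric to a simplicial tree if and only if there is $\Delta>0$ such that any two points $x,y$ have a midpoint $m$ for which every path from $x$ to $y$ meets $B(m,\Delta)$.
\end{thm}

\begin{defn}\label{d:pockets}
A geodesic space $X$ has \emph{shallow pockets} if for every $r>0$ there is $P(r)>r$ such that, for all $z\in X$, every bounded component of $X\setminus\bar B(z,r)$ lies in $B(z,P(r))$.
\end{defn}

\begin{rem}
Suppose that, for a fixed $C$, every point is within distance $C$ of a sequence $(\zeta_j)_{j\in\Z}$ that is unbounded in both directions, has steps at most $C$, and satisfies $d(\zeta_i,\zeta_j)\leq Cd(\zeta_i,\zeta_k)+C$ for $i\leq j\leq k$. Then pockets are shallow. Indeed, if $\zeta_j$ lies in a bounded component of $X\setminus\bar B(z,r)$, there are $i\leq j\leq k$ with $\zeta_i,\zeta_k\in\bar B(z,r+C)$, and this bounds $d(\zeta_j,z)$. So it is enough to have an almost straight sequence near each single point, rather than near each pair of points.
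\end{rem}

\section{Proof of the main theorem and related results}\label{s:proof}

The idea is to look at four continua at one scale, instead of two continua at all scales. Consider three consecutive arcs of a quasi-geodesic in a ball of small volume. The outer two are joined by a family of small modulus, so their images are far apart relative to their size. The image of the middle arc bridges this gap, and is therefore larger than one of its neighbours. Hence the diameters of the images cannot have a local minimum, which is incompatible with their being large at both ends.

Pairs of continua underlie Ferrand's conformal invariants \cite{Fer}, on which \cite{FLNOP} is based. The estimate \eqref{eq:mass} below can be seen as a quasiconformally invariant form of the lower mass bound for Loewner spaces in \cite[Section 3]{HK}.

In the next two statements $s\in(0,\infty]$, and $f:\Omega\to Y$ is an open embedding with distortion at most $K$. We call an open set $U\subset\Omega$ \emph{$r$-small} if
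\begin{equation}\label{eq:small}
\overline{f(U)}\subset f(\Omega)\qquad\text{and}\qquad K\mu_X(U)<\lambda_Y(s)\,r^Q.
\end{equation}
The first condition is automatic if $f$ is onto or if $U$ is relatively compact in $\Omega$.

\begin{lem}\label{l:two}
Let $E,F\subset\Omega$ be continua with $\dist(E,F)\geq r>0$. If $N_r(E)$ is $r$-small, then
\[
\dist(f(E),f(F))>\min\{\diam f(E),\diam f(F),s\}.
\]
\end{lem}

\begin{proof}
Put $U=N_r(E)$, and let $\Gamma$ be the family of paths in $\Omega$ from $E$ to $\Omega\setminus U$. The density $r^{-1}\chi_U$ is admissible for $\Gamma$. Take a path in $Y$ from $f(E)$ to $f(F)$, and stop it when it first leaves the open set $f(U)$. The stopped path lies in $\overline{f(U)}\subset f(\Omega)$, so it belongs to $f(\Gamma)$. Therefore
\[
M_Q(f(E),f(F))\leq M_Q(f(\Gamma))\leq Kr^{-Q}\mu_X(U)<\lambda_Y(s).
\]
Since $f(E)$ and $f(F)$ are disjoint continua, the claim follows from the definition of $\lambda_Y(s)$.
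\end{proof}

\begin{prop}\label{p:four}
Let $E_1,\dots,E_4\subset\Omega$ be continua such that $E_i$ meets $E_{i+1}$ for $i=1,2,3$, and
\[
\dist(E_1,E_3)\geq r,\qquad \dist(E_2,E_4)\geq r.
\]
Suppose that $N_r(E_2\cup E_3)$ is $r$-small, and set $d_i=\diam f(E_i)$. Then:
\begin{itemize}
\item[(i)] $\min\{d_2,d_3\}>\min\{d_1,d_4,s\}$;
\item[(ii)] if $s=\infty$, then $E_1\cap E_4=\emptyset$.
\end{itemize}
\end{prop}

\begin{proof}
Lemma \ref{l:two}, applied to $(E_3,E_1)$ and to $(E_2,E_4)$, gives
\begin{equation}\label{eq:cycle}
\begin{aligned}
d_2&\geq\dist(f(E_1),f(E_3))>\min\{d_1,d_3,s\},\\
d_3&\geq\dist(f(E_2),f(E_4))>\min\{d_2,d_4,s\}.
\end{aligned}
\end{equation}
If $d_2\leq d_3$, the first line forces $d_2>\min\{d_1,s\}$. If $d_3\leq d_2$, the second forces $d_3>\min\{d_4,s\}$. This proves (i).

If $E_1$ meets $E_4$, the left-hand sides in \eqref{eq:cycle} may be replaced by $d_4$ and $d_1$, respectively. For $s=\infty$, each of the four numbers $d_i$ is then strictly larger than one of the others, which is impossible.
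\end{proof}

We shall repeatedly use that a homeomorphism onto a proper space maps unbounded sets to unbounded sets. Indeed, a set with bounded image lies in the preimage of a compact ball.

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $f:X\to Y$ is quasiconformal. Let $K$ be given by Theorem \ref{t:HKST}, and let $L,b$ be the constants of $\sigma$.

\emph{Case} (b). Let $t\in\R$, $r\geq b$ and $\tau=2Lr$. For $n>\tau$ put
\begin{align*}
E_1&=\sigma([t-n,t-\tau]),& E_2&=\sigma([t-\tau,t]),\\
E_3&=\sigma([t,t+\tau]),& E_4&=\sigma([t+\tau,t+n]).
\end{align*}
Both $\dist(E_1,E_3)$ and $\dist(E_2,E_4)$ are at least $\tau/L-b\geq r$. Since $L\tau+b+r\leq4L^2r$, we have $N_r(E_2\cup E_3)\subset B(\sigma(t),4L^2r)$. As $n\to\infty$, the numbers $d_1,d_4$ tend to infinity while $d_2,d_3$ stay fixed. So for large $n$ conclusion (i) of Proposition \ref{p:four} fails with $s=\infty$, and $N_r(E_2\cup E_3)$ is not $r$-small. Hence
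\begin{equation}\label{eq:mass}
\mu_X(B(\sigma(t),4L^2r))\geq\frac{\phi_Y(1)}{K}\,r^Q\quad\text{for all $t\in\R$ and $r\geq b$.}
\end{equation}
This contradicts (b).

\emph{Case} (a). We modify the density used in \cite[Lemma 3.1]{FKL}. Let $x_0=\sigma(0)$ and $T\geq Lb$, and set
\[
E=\sigma((-\infty,-T]),\qquad F=\sigma([T,\infty)),\qquad \rho_T(x)=\frac{5L^2}{T+d_X(x,x_0)}.
\]
Consider a path of length $\ell$ from $\sigma(-s_1)$ to $\sigma(s_2)$, where $s_1,s_2\geq T$, and write $S=s_1+s_2$. Then $\ell\geq S/L-b\geq S/(2L)$; in particular $E$ and $F$ are disjoint. Every point $x$ of the path satisfies
\[
T+d_X(x,x_0)\leq T+Ls_1+b+\ell\leq2LS+\ell\leq5L^2\ell.
\]
Thus $\rho_T$ is admissible, and by Fubini's theorem
\[
M_Q(E,F)\leq(5L^2)^Q\,Q\int_0^\infty\frac{\mu_X(B(x_0,r))}{(T+r)^{Q+1}}\,dr.
\]
By dominated convergence the right-hand side tends to $0$ as $T\to\infty$. Choose $t$ with $\phi_Y(t)>0$, and then $T$ with $KM_Q(E,F)<\phi_Y(t)$. As $n\to\infty$, the continua $f(\sigma([-n,-T]))$ and $f(\sigma([T,n]))$ stay at bounded distance and their diameters tend to infinity. So they satisfy \eqref{eq:rel} for large $n$. This gives $\phi_Y(t)\leq KM_Q(E,F)$, a contradiction.
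\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tree}]
Let $f:X\to Y$ be quasiconformal, with $K$ as before. Choose $r$ such that $K\mu_X(B(z,2r))<\phi_Y(1)r^Q$ for all $z\in X$. Given $x,y\in X$, join them by a unit speed geodesic $\gamma:[-P,P]\to X$. Suppose that the image $A$ of some path from $x$ to $y$ misses $B(\gamma(0),2r)$. Then $P\geq2r$, and the continua
\[
A\cup\gamma([-P,-r]),\qquad\gamma([-r,0]),\qquad\gamma([0,r]),\qquad\gamma([r,P])\cup A
\]
satisfy the hypotheses of Proposition \ref{p:four} with $s=\infty$. The first one meets the last, contrary to (ii). Hence Theorem \ref{t:manning} applies with $\Delta=2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:qi}]
Let $f:X\to Y$ be quasiconformal, with $K$ as before. We may assume that $X$ is unbounded, since otherwise both spaces are compact. Fix $s<\infty$ with $\lambda_Y(s)>0$. By \eqref{eq:thin} there are arbitrarily large $r$ for which all balls $B(z,2r)$ in $X$ are $r$-small. Fix one such $r$, put $P=P(2r)$, and fix another such radius $R\geq P$.

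Let $x\in X$. Take a unit speed geodesic $\gamma:[-P,P]\to X$ with $\gamma(-P)=x$, and put $z=\gamma(0)$. By the choice of $P$, the points $\gamma(\pm P)$ lie in unbounded components of $X\setminus\bar B(z,2r)$. These components are pathwise connected and have unbounded images. So they contain continua $A_\pm\ni\gamma(\pm P)$ with $\diam f(A_\pm)>s$. Apply Proposition \ref{p:four}(i) to
\[
A_-\cup\gamma([-P,-r]),\qquad\gamma([-r,0]),\qquad\gamma([0,r]),\qquad\gamma([r,P])\cup A_+.
\]
We find that the continuum $E=\gamma([-P,0])\subset\bar B(x,R)$ satisfies $\diam f(E)>s$.

Now let $d_X(x,x')\geq P(2R)$. As above, $x'$ belongs to a continuum $F\subset X\setminus\bar B(x,2R)$ with $\diam f(F)>s$. Since $\dist(E,F)\geq R$ and $N_R(E)\subset B(x,2R)$, Lemma \ref{l:two} gives
\[
d_Y(f(x),f(x'))\geq\dist(f(E),f(F))>s.
\]
In other words, points of $Y$ at distance at most $s$ have preimages at distance less than $P(2R)$. Subdividing a geodesic of $Y$, we obtain
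\[
d_X(x,x')\leq P(2R)\bigl(1+s^{-1}d_Y(f(x),f(x'))\bigr)\quad\text{for all }x,x'\in X.
\]
The same argument applies to $f^{-1}$.
\end{proof}

The two halves of a quasi-geodesic diverge linearly. Slower divergence still forces a definite amount of volume.

\begin{cor}\label{c:slow}
Let $X$ be geodesic, let $Y$ be proper, and let $f:X\to Y$ be a homeomorphism with distortion at most $K$. Let $\gamma$ be a unit speed geodesic ray in $X$, let $\eta:[0,\infty)\to X$ be an unbounded path with $\eta(0)=\gamma(0)$, and let $\delta(t)$ be the distance from $\gamma(t)$ to the image of $\eta$. Then
\[
\mu_X(B(\gamma(0),2R))\geq\frac{\phi_Y(1)}{3\cdot4^QK}\int_0^R\delta(t)^{Q-1}\,dt\quad\text{for all }R>0.
\]
\end{cor}

\begin{proof}
Note that $\delta(t)\leq t$. When $\delta(t)>0$, put $r=\delta(t)/4$ and $B_t=B(\gamma(t),2r)$. The argument for \eqref{eq:mass}, applied to
\[
\eta([0,n])\cup\gamma([0,t-r]),\quad\gamma([t-r,t]),\quad\gamma([t,t+r]),\quad\gamma([t+r,n]),
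\]
shows that $K\mu_X(B_t)\geq\phi_Y(1)(\delta(t)/4)^Q$.

Fix $x\in X$, and let $e$ be its distance from the image of $\eta$. If $x\in B_t$, then $d_X(x,\gamma(t))<\delta(t)/2<e<3\delta(t)/2$. So these $t$ form a set of diameter at most $2e$, on which $1/\delta(t)<3/(2e)$. By Fubini's theorem, the integral of $\mu_X(B_t)/\delta(t)$ over $\{t\leq R:\delta(t)>0\}$ is at most $3\mu_X(B(\gamma(0),2R))$.
\end{proof}

\section{Examples showing that the assumptions are sharp}\label{s:ex}

Riemannian $n$-manifolds carry their volume measure, and have locally $n$-bounded geometry. In this section $Q=n$, and $c,C$ are positive constants that may change from line to line.

\begin{ex}[The integral condition and the value $t=1$]\label{e:main}
Let $n\geq3$. Let $w:[0,\infty)\to[1,\infty)$ be smooth, with $w=1$ on $[0,1]$, $0\leq w'\leq1$ and $w(r)\geq\sqrt r/2$. Note that $w(r)\leq r$ for $r\geq1$. Consider
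\[
X=\R^2\times(\R/2\pi\Z)^{n-2}\quad\text{with the metric}\quad|dz|^2+w(|z|)^2|d\vartheta|^2,
\]
and denote its distance by $d$. The lines in $\R^2\times\{0\}$ are geodesic lines, and $\mu_X(B(0,r))\leq Cv(r)$, where $v(r)=r^2w(r)^{n-2}$. Assume that
\begin{equation}\label{eq:diverge}
\int_1^\infty v(r)r^{-n-1}\,dr=\infty.
\end{equation}
We claim that $X$ is quasiconformally equivalent to a proper space $Y$ of locally $n$-bounded geometry with
\begin{equation}\label{eq:logY}
\phi_Y(t)\geq c\log(1/t)\quad\text{for all }0<t<1.
\end{equation}

\emph{The space $Y$.} For $x=(z,\vartheta)$ put
\[
h(x)=\frac1{100}\exp\Bigl(\frac12\int_1^{\max\{1,|z|\}}v(r)r^{-n-1}\,dr\Bigr).
\]
The integrand is at most $1/r$. Hence $h$ is $1$-Lipschitz and $1/100\leq h(x)\leq w(|z|)/50$. By \eqref{eq:diverge}, $h$ tends to infinity at infinity. Let $Y$ be the set $X$, with the same measure and with
\[
d_Y(x,y)=\min\bigl\{d(x,y),\max\{h(x),h(y)\}\bigr\}.
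\]
Clearly $|h(x)-h(y)|\leq d_Y(x,y)$. So if $d_Y(y,y')=\max\{h(y),h(y')\}$, then
\[
d_Y(x,y')\leq\max\{h(x),h(y')\}\leq d_Y(x,y)+d_Y(y,y').
\]
Together with the symmetric case and the triangle inequality for $d$, this shows that $d_Y$ is a metric. It agrees with $d$ whenever either of them is less than $1/100$. Thus $X$ and $Y$ have the same moduli, $Y$ has locally $n$-bounded geometry, and the identity is quasiconformal. Since $h$ is bounded on $d_Y$-balls, $Y$ is proper.

\emph{Two estimates.} Let $E,F$ be disjoint continua. We claim:
\begin{itemize}
\item[(1)] if both meet $\{h\leq a\}$ and $\{h\geq b\}$, where $a<b$, then $M_n(E,F)\geq c\log(b/a)$;
\item[(2)] if $x\in E$, $y\in F$, $\delta=d(x,y)\leq\ell\leq h(x)$, and both continua have $d$-diameter at least $\ell$, then $M_n(E,F)\geq c\log(\ell/\delta)$.
\end{itemize}

For (1), let $\rho$ be admissible. Let $S=\{|z|=r\}$ be a torus on which $a<h<b$, and put $W=w(r)$. This flat $(n-1)$-torus meets $E$ and $F$. It has injectivity radius $\pi W$ and diameter at most $Cr$. Let $p,q\in S$ be at distance at most $W$ in $S$, and let $D$ be the ball of radius $2W$ about $p$ in $S$. The average of $\int\rho\,ds$ over the broken segments $[p,y]\cup[y,q]$, $|y-p|<W$, is at most
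\[
C\int_D\rho(\xi)\bigl(|\xi-p|^{2-n}+|\xi-q|^{2-n}\bigr)\,d\xi\leq CW^{1/n}\|\rho\|_{L^n(D)}.
\]
We use this estimate at most $Cr/W$ times along a shortest geodesic of $S$ from $E$ to $F$, with balls of bounded overlap. Admissibility and H\"older's inequality give
\[
1\leq CW^{1/n}(r/W)^{(n-1)/n}\|\rho\|_{L^n(S)},\quad\text{that is,}\quad\int_S\rho^n\geq c\,v(r)r^{-n-1}.
\]
Integration in $r$ proves (1).

For (2), write $x=(z,\vartheta)$ and $W=w(|z|)$, so that $4\ell<W/2$. On the Euclidean ball $B(0,4\ell)\subset\R^2\times\R^{n-2}$, the map $(\zeta,\tau)\mapsto(z+\zeta,\vartheta+\tau/W)$ is injective and changes lengths by a factor at most $2$. Its image contains $B(x,2\ell)$. Take the component of $x$ in $E\cap\bar B(x,\ell/3)$ and the component of $y$ in $F\cap\bar B(y,\ell/3)$. Their preimages are continua of diameter at least $\ell/6$, at distance at most $2\delta$. The Loewner function of a Euclidean ball is positive, and is at least $c\log(1/t)$ for small $t$ \cite[Theorem 3.6]{HK}. This proves (2).

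\emph{Proof of \eqref{eq:logY}.} Let $E,F$ satisfy \eqref{eq:rel} in $Y$, with $t<1$. Choose $x\in E$ and $y\in F$ that realize their distance $\delta=d_Y(x,y)$; by symmetry we may assume $h(x)\geq h(y)$. Put $a=h(x)$ and $b=\delta/t$. Both continua have $d_Y$-diameter at least $b$. So they have $d$-diameter at least $b$, and they meet $\{h\geq b\}$. If $a\leq\delta/\sqrt t$, we apply (1). Otherwise $a>\delta$, so $d(x,y)=\delta$, and we apply (2) with $\ell=\delta/\sqrt t$. In both cases $M_n(E,F)\geq c\log(1/\sqrt t)$, as claimed.

Combining this with Theorem \ref{t:main}(a), we see that $X$ is quasiconformally equivalent to some target allowed in \cite[Theorem 1.1]{FKL} if and only if \eqref{eq:diverge} holds. Now choose $w$ so that $v(r)$ is comparable to $r^n/\log r$ for large $r$. Then $X$ satisfies the growth condition in (b), so $\phi_Y(1)>0$ cannot be replaced there by positivity on $(0,1)$. By Theorem \ref{t:main}(b), this $X$ is not quasiconformally equivalent to any proper Loewner space of locally $n$-bounded geometry. Yet, by (1), any two unbounded paths in $X$ are joined by a family of infinite modulus.
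\end{ex}

\begin{ex}[Rate of divergence]
Let $0<a<1$. Equip $\R^n$ with a smooth rotationally symmetric metric that equals $dt^2+t^{2a}g_{S^{n-1}}$ for large $t$. Since $\int^\infty t^{-a}\,dt=\infty$, this manifold is conformal to Euclidean space. For two opposite meridians, $\delta(t)$ is comparable to $t^a$ for large $t$. The volume of $B(0,R)$ is comparable to $R^{1+a(n-1)}$ for large $R$. Hence Corollary \ref{c:slow} is sharp up to a constant factor.
\end{ex}

\begin{ex}[Pockets]
Let $X=\R\times(\R/2\pi\Z)$ be the flat cylinder, and let $p_j=(4^j,0)$ for $j\geq1$. Define $Y$ by multiplying the length element by $1/\max\{|p-p_j|,e^{-j}\}$ in the unit disc about each $p_j$. This turns the disc into a flat tube of length $j$, capped by a unit disc. Both spaces are uniformly locally bi-Lipschitz to the plane. They are thin, since balls of radius $r\geq2$ have area at most $Cr\log r$. The identity is conformal, but it is not a quasi-isometry. The only hypothesis of Theorem \ref{t:qi} that fails is that $Y$ have shallow pockets.
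\end{ex}

\section{Maps between the sub-Riemannian Heisenberg and roto-translation groups}\label{s:app}

\subsection{The two groups}
The Heisenberg group $\He$ is $\R^3$ with the product
\[
(x,y,t)(x',y',t')=\bigl(x+x',\,y+y',\,t+t'+\tfrac12(xy'-yx')\bigr).
\]
Its orthonormal horizontal frame is $X_1=\partial_x-\frac y2\partial_t$, $X_2=\partial_y+\frac x2\partial_t$, and we put $T=[X_1,X_2]$. We write $\nabla h=(X_1h,X_2h)$ and $\dv(a_1,a_2)=X_1a_1+X_2a_2$. The space $HW^{1,4}$ consists of the functions $h\in L^4$ with $\nabla h\in L^4$.

The group $\RT$ is the universal cover of the group of orientation-preserving isometries of the plane. In coordinates $(x,y,\theta)\in\R^3$, the forms
\[
\alpha=\sin\theta\,dx-\cos\theta\,dy,\qquad\kappa=\cos\theta\,dx+\sin\theta\,dy,\qquad d\theta
\]
are left-invariant. The horizontal bundle is $\ker\alpha$, with the metric $\kappa^2+d\theta^2$.

Both groups carry their Carnot--Carath\'eodory distance and the Lebesgue measure, and $Q=4$. We recall from \cite[Section 5]{FKL} that $\He$ is an Ahlfors regular Loewner space, that the identity from Euclidean $\R^3$ to $\RT$ is a quasi-isometry, and that large balls of radius $R$ in $\RT$ have measure at most $CR^3$.

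\begin{proof}[Proof of Corollary \ref{c:RT}]
We may assume that the ball is $\Omega=B(0,R)$. Let $L,b$ be the constants of the quasi-isometry above. Let $E_1,\dots,E_4$ be the consecutive sides of a Euclidean square of side $R/(10L)$ with a vertex at $0$, and put $r=R/(20L^2)$. For large $R$, opposite sides are at distance at least $r$ in $\RT$, and the $r$-neighbourhood of the four sides lies in $B(0,R/2)$, which is relatively compact in $\Omega$. Since $E_1$ meets $E_4$, Proposition \ref{p:four}(ii) gives $KCR^3\geq\phi_{\He}(1)r^4$.
\end{proof}

The same proof works for every target $Y$ with $\phi_Y(1)>0$.

\subsection{Quasiregular maps}
Let $g=(g_1,g_2,g_3):\He\to\RT$ be continuous, with components in $HW^{1,4}_{\rm loc}$ and with $\alpha(X_ig)=0$ almost everywhere for $i=1,2$. Set
\[
\Lambda=(\kappa\wedge d\theta)(X_1g,X_2g),\qquad J=\Lambda^2.
\]
We use the analytic definition of quasiregularity, as in \cite{Dai,FLT}: such a map $g$ is \emph{quasiregular} if $|X_1g|^4+|X_2g|^4\leq KJ$ almost everywhere, for some constant $K$.

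Write $\omega=\alpha\wedge\kappa\wedge d\theta=dx\wedge dy\wedge d\theta$. To a smooth $1$-form $\beta$ on $\RT$ we associate the field
\[
V_\beta=\Lambda\cdot\bigl(-\beta(X_2g),\,\beta(X_1g)\bigr).
\]
Let $\xi$ be a smooth function on $\RT$. Since $X_ig\in\ker\alpha$, we have
\begin{equation}\label{eq:pair}
\langle V_\beta,\nabla(\xi\circ g)\rangle=(k\circ g)J\quad\text{if}\quad\alpha\wedge\beta\wedge d\xi=k\omega.
\end{equation}
The next identity is known; see the work of Dairbekov \cite{Dai} and Vodop'yanov \cite{Vod}, and \cite[Theorem 1.2]{KMX} for a general version with Sobolev exponent above $4$. We include the mollification argument in the form we need.

\begin{lem}\label{l:piola}
If $d(\alpha\wedge\beta)=k\omega$, then $\dv V_\beta=(k\circ g)J$ in the sense of distributions.
\end{lem}

\begin{proof}
In the global coordinates $u=x\cos\theta+y\sin\theta$, $v=\theta$, $z=x\sin\theta-y\cos\theta$, we have $\alpha=dz-u\,dv$ and $du\wedge dv=\kappa\wedge d\theta$. We denote the corresponding components of $g$ by $u,v,z$ as well. Thus $X_iz=uX_iv$ and $\Lambda=X_1u\,X_2v-X_2u\,X_1v$. All norms and limits below are local.

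Let $h*\zeta(p)=\int h(q)\zeta(q^{-1}p)\,dq$, and let $\zeta^\varepsilon$ be the $L^1$-normalized Heisenberg dilate of $\zeta$ at scale $\varepsilon$. Then $X_i(h*\zeta)=h*X_i\zeta$ and $(X_jh)*\zeta=h*\tilde X_j\zeta$, where $\tilde X_j$ are the right-invariant fields \cite[Chapter 1]{FS}. Fix $\eta\in C_c^\infty$ with integral $1$, and put $h_\varepsilon=h*\eta^\varepsilon$. The function $X_i\eta$ has integral zero and $T=-[\tilde X_1,\tilde X_2]$, so $X_i\eta=\sum_j\tilde X_j\zeta_{ij}$ for some $\zeta_{ij}\in C_c^\infty$. Hence
\[
X_ih_\varepsilon=\sum_j(X_jh)*\zeta_{ij}^\varepsilon.
\]
It follows that $X_ih_\varepsilon$ and $\varepsilon Th_\varepsilon$ are bounded in $L^4$ by $C\|\nabla h\|_4$. By density of smooth functions, for $h\in HW^{1,4}_{\rm loc}$ we get
\begin{equation}\label{eq:moll}
X_ih_\varepsilon\to X_ih\quad\text{and}\quad\varepsilon Th_\varepsilon\to0\quad\text{in }L^4.
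\end{equation}

Put $g_\varepsilon=(u_\varepsilon,v_\varepsilon,z_\varepsilon)$, which tends to $g$ uniformly, and $\alpha_\varepsilon=g_\varepsilon^*\alpha$. The functions $a_i=\alpha_\varepsilon(X_i)$ are given by
\[
a_i(p)=\sum_j\int\bigl(u(q)-u_\varepsilon(p)\bigr)X_jv(q)\,\zeta_{ij}^\varepsilon(q^{-1}p)\,dq.
\]
A right translation of size $O(\varepsilon)$ changes $u$ by $O(\varepsilon)$ in $L^4$. By the inequalities of Minkowski and H\"older, $\|a_i\|_2=O(\varepsilon)$. Differentiating the formula gives $\|\nabla a_i\|_2=O(1)$ in the same way. So $\nabla a_i\to0$ weakly in $L^2$, and
\[
\alpha_\varepsilon(T)=X_1a_2-X_2a_1+(du_\varepsilon\wedge dv_\varepsilon)(X_1,X_2)\to\Lambda\quad\text{weakly in }L^2.
\]
For $\varphi\in C_c^\infty$, Stokes' theorem gives
\[
\int\varphi\,(k\circ g_\varepsilon)\,\alpha_\varepsilon\wedge du_\varepsilon\wedge dv_\varepsilon=-\int\alpha_\varepsilon\wedge g_\varepsilon^*\beta\wedge d\varphi.
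\]
Evaluate both forms on $(T,X_1,X_2)$. By \eqref{eq:moll}, the factors multiplying $a_1$ and $a_2$ are $o(1/\varepsilon)$ in $L^2$, so these terms vanish in the limit. The factors multiplying $\alpha_\varepsilon(T)$ converge strongly in $L^2$. We obtain $\int\varphi\,(k\circ g)J=-\int\langle V_\beta,\nabla\varphi\rangle$.
\end{proof}

\subsection{Passing to the large scale}
The remaining argument adapts the rescaling method of Bonk and Heinonen \cite{BH} and of Prywes \cite{Pry} for quasiregular maps from $\R^n$. At large scale $\RT$ has three independent horizontal directions, whereas $\He$ has only two.

\begin{proof}[Proof of Theorem \ref{t:qr}]
Suppose that $g$ is quasiregular and nonconstant. Then the locally finite measure $\nu$ with density $J$ is nonzero. Put
\[
\beta_1=-2\cos\theta\,d\theta,\qquad\beta_2=-2\sin\theta\,d\theta,\qquad\beta_3=\kappa.
\]
The forms $\alpha\wedge\beta_j$ are closed. With $(\xi_1,\xi_2,\xi_3)=(x,y,\theta)$, the coefficients of $\alpha\wedge\beta_j\wedge d\xi_k$ with respect to $\omega$ form the matrix
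\[
\begin{pmatrix}1+\cos2\theta&\sin2\theta&0\\ \sin2\theta&1-\cos2\theta&0\\0&0&1\end{pmatrix}=\bigl(\delta_{jk}+p_{jk}'(\theta)\bigr),
\]
where the $p_{jk}$ are smooth and periodic and $p_{33}=0$. Also $d(\alpha\wedge p_{jk}\kappa)=p_{jk}'\omega$. Let $V_j$ and $U_{jk}$ be the fields associated with $\beta_j$ and $p_{jk}\kappa$. Lemma \ref{l:piola} and \eqref{eq:pair} give
\begin{equation}\label{eq:system}
\dv V_j=0,\qquad\langle V_j,\nabla g_k\rangle=\delta_{jk}J+\dv U_{jk}.
\end{equation}
By quasiregularity,
\begin{equation}\label{eq:bounds}
|\nabla g_k|\leq CJ^{1/4},\qquad|V_j|+|U_{jk}|\leq CJ^{3/4},
\end{equation}
with $C$ depending only on $K$. As $V_j\in L^{4/3}_{\rm loc}$, we may test the first equation in \eqref{eq:system} with $\varphi(g_k-c)$, where $\varphi\in C_c^\infty$ and $c\in\R$. This yields
\begin{equation}\label{eq:weak}
\delta_{jk}\int\varphi\,d\nu=-\int(g_k-c)\langle V_j,\nabla\varphi\rangle+\int\langle U_{jk},\nabla\varphi\rangle.
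\end{equation}
We shall use the Poincar\'e inequality $\|h-h_B\|_{L^4(B)}\leq CR\|\nabla h\|_{L^4(B)}$ on balls $B\subset\He$ of radius $R$, where $h_B$ is the mean value \cite{Jer}. We shall also use the compactness of the embedding of $HW^{1,4}(B)$ in $L^4_{\rm loc}(B)$ \cite{HaK}.

\emph{Step 1: $\nu(\He)=\infty$.} Let $\varphi\geq0$ be supported in $B(0,2R)$, equal to $1$ on $B(0,R)$, and such that $|\nabla\varphi|\leq C/R$. Take $j=k=3$ in \eqref{eq:weak}, and let $c$ be the mean of $g_3$ on $B(0,2R)$. The inequalities of H\"older and Poincar\'e, together with \eqref{eq:bounds}, give
\[
\nu(B(0,R))\leq C\,\nu(\He)^{1/4}\,\nu(\He\setminus B(0,R))^{3/4}.
\]
If $\nu$ were finite, letting $R\to\infty$ would give $\nu=0$.

\emph{Step 2: there are balls $B_n$ with $m_n:=\nu(B_n)\to\infty$ and $\nu(2B_n)\leq Cm_n$.} This is Rickman's hunting lemma; compare \cite{BP}. Choose $N$ such that, for every ball $B$ of radius $R$, the ball $2B$ is covered by $N$ balls of radius $R/2$ centred in $2B$. If $\nu(2B)>2N\nu(B)$, one of these has measure greater than $2\nu(B)$, and we replace $B$ by it. Starting from a ball of positive measure, this process must stop, because all the balls stay in one bounded set. By Step 1, the initial ball can be chosen with arbitrarily large measure.

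\emph{Step 3: the limit.} Let $B=B(0,1)$. Precompose $g$ with a dilation followed by a left translation, taking $B$ to $B_n$. The resulting map $g^n$ is quasiregular with the same constant, so it satisfies \eqref{eq:system}--\eqref{eq:weak}. We mark its associated objects by a superscript $n$. Then $\nu^n(B)=m_n$ and $\nu^n(2B)\leq Cm_n$. Let $c_k^n$ be the mean of $g_k^n$ on $2B$. By \eqref{eq:bounds}, after passing to a subsequence we have, on $2B$,
\begin{align*}
m_n^{-1/4}(g^n_k-c^n_k)&\to u_k&&\text{weakly in $HW^{1,4}$ and strongly in $L^4_{\rm loc}$},\\
m_n^{-3/4}V^n_j&\to W_j&&\text{weakly in $L^{4/3}$},\\
m_n^{-1}U^n_{jk}&\to0&&\text{in $L^{4/3}$},\\
m_n^{-1}\nu^n&\to\nu_\infty&&\text{weakly as Radon measures}.
\end{align*}
Here $\dv W_j=0$ and $\nu_\infty(\bar B)\geq1$. Divide \eqref{eq:weak} for $g^n$ by $m_n$ and let $n\to\infty$. For all $\varphi\in C_c^\infty(2B)$ we get
\[
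\delta_{jk}\int\varphi\,d\nu_\infty=-\int u_k\langle W_j,\nabla\varphi\rangle=\int\varphi\,\langle W_j,\nabla u_k\rangle.
\]
Thus $\nu_\infty$ has an integrable density $\psi$, and
\[
\langle W_j,\nabla u_k\rangle=\delta_{jk}\psi\quad\text{almost everywhere in $2B$, for }j,k\in\{1,2,3\}.
\]
The vectors $W_j$ and $\nabla u_k$ lie in $\R^2$, so this $3\times3$ matrix has rank at most $2$. Hence $\psi=0$ almost everywhere, which contradicts $\nu_\infty(\bar B)\geq1$.
\end{proof}

\end{document}
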